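\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Rplus}{\mathbb{R}_{\geqslant 0}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\SD}{\mathrm{SD}_+}
\newcommand{\CLIM}{\mathrm{CLIM}}

\begin{document}

\title[Characterization of CBI Limit Distributions]{On the Characterization of the Limit Distributions of Continuous-State Branching Processes with Immigration}
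\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which probability laws are limit distributions of continuous-state branching processes with immigration (CBI-processes). This answers a question of Keller-Ressel and Mijatovi\'c and extends their description of the L\'evy-Khintchine triplet to a necessary and sufficient condition. A law occurs if and only if it satisfies the defining identity of self-decomposability with subordinators in place of linear maps. Equivalent conditions are that it solves a Galton-Watson version of L\'evy's class $L$ problem, and that its triplet passes a tangent test in which no process parameter appears. We show that the L\'evy density of such a law is non-increasing and that the class is weakly closed but not closed under convolution. We also show that no test involving a bounded number of points of the L\'evy density can describe the class.
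\end{abstract}

\maketitle

\section{Introduction}

The CBI-processes of \citet{KW} are Markov processes on $\Rplus=[0,\infty)$, each determined by an immigration mechanism $F$ and a branching mechanism $R$. \citet{Pinsky} stated the condition under which such a process has a limit distribution; a proof is in \citet{Li11}. The main theorem of \citet{KM} gives the L\'evy-Khintchine triplet of the limit. Its L\'evy measure has a density $k(x)/x$, where $k$ is explicit in terms of $F$ and the scale function associated to $R$. These authors also showed that the class $\CLIM$ of all limit distributions lies strictly between the self-decomposable and the infinitely divisible laws on $\Rplus$. At the end of their Section~2.3 they asked whether $\CLIM$ is described by a structural condition that takes the place of self-decomposability.

The closest results known to us either treat a subclass or fix the branching mechanism. \citet{Handa} proved that all generalized gamma convolutions belong to $\CLIM$. Self-decomposability relative to a given branching semigroup was introduced for integer-valued laws by \citet{HSV}, and \citet{HS} carried the underlying operation over to $\Rplus$. For a given continuous-state branching semigroup, \citet[Sec.~3.2]{Li12} describes the stationary laws of the associated immigration processes by a decomposition property. The regularity of the limit distribution was studied further by \citet{CLP}. The question above is of a different kind, since one has to decide from the law alone whether a suitable semigroup exists.

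In this article we answer that question (Theorem~\ref{thm:main}). The most concise form of the answer is that the law of $Y\ge0$ belongs to $\CLIM$ if and only if for every $c\in(0,1)$
\[
Y\stackrel{d}{=}S_Y+Y_c
\]
for some subordinator $S$ with $\EE[\ee^{-S_1}]=\ee^{-c}$ and some $Y_c\ge0$, all independent. Neither infinite divisibility nor any relation between the subordinators for different $c$ is assumed. The choice $S_t=ct$ gives self-decomposability. The two other classical descriptions of self-decomposable laws, as limits of normalized sums and through the monotonicity of $k$, also have exact counterparts in Theorem~\ref{thm:main}. In addition we prove that the L\'evy density $k(x)/x$ is always non-increasing (Theorem~\ref{thm:mono}).

The counterpart of monotonicity involves averages of $k$, and one would prefer a pointwise shape condition. In Section~\ref{sec:further} we show that there is none. The set of admissible triplets is not convex, and for no $n$ can membership be decided by examining $k$ near $n$ points at a time (Theorem~\ref{thm:npoint}). For processes with completely monotone jump densities we do obtain a simple criterion, in terms of the analytic continuation of the Laplace exponent. All results concern single-type processes.

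\section{Preliminaries}\label{sec:prelim}

\subsection{CBI-Processes and Their Mechanisms}
The Laplace exponent of a probability law $L$ on $\Rplus$ is $l(u)=-\log\int\ee^{-ux}L(\dd x)$. A hat denotes the Laplace transform, and $\ol m(x)=m(x,\infty)$ denotes the tail of a measure $m$. A \emph{Bernstein function} is a function
\begin{equation}\label{eq:BF}
F(u)=q+bu+\int_{(0,\infty)}(1-\ee^{-u\xi})\,m(\dd\xi),\qquad u>0,
\end{equation}
with $q,b\ge0$ and $\int(1\wedge\xi)\,m(\dd\xi)<\infty$. Those with $q=0$ are the Laplace exponents of subordinators. A finite pointwise limit of Bernstein functions is a Bernstein function \citep[Ch.~3]{SSV}. Since $F(u)\le F(1)\max(1,u)$, Helly's theorem shows that a sequence of Bernstein functions bounded at $u=1$ has a pointwise convergent subsequence.

By \citet{KW}, a conservative CBI-process $X$ satisfies $-\log\EE^x[\ee^{-uX_t}]=\phi(t,u)+x\psi(t,u)$, where
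\[
\partial_t\phi=F(\psi),\quad\phi(0,u)=0,\qquad\partial_t\psi=R(\psi),\quad\psi(0,u)=u.
\]
Here $F$ is of the form \eqref{eq:BF} with $q=0$, and $R$ is the Laplace exponent of a L\'evy process without negative jumps. The functions $\phi(t,\cdot)$ and $\psi(t,\cdot)$ are Bernstein functions vanishing at $0$, and
\begin{equation}\label{eq:flow}
\psi(s+t,u)=\psi(s,\psi(t,u)),\qquad\phi(s+t,u)=\phi(s,\psi(t,u))+\phi(t,u).
\end{equation}
We write $\Psi=-R$ and $N(y)=\ee^{-y}-1+y$. Let $\cM$ be the set of non-zero functions
\begin{equation}\label{eq:Psi}
\Psi(u)=\lambda u+\alpha u^2+\int_{(0,\infty)}N(uy)\,\mu(\dd y),\qquad\lambda,\alpha\ge0,\quad\int(y\wedge y^2)\,\mu(\dd y)<\infty.
\end{equation}
These are the non-zero critical and subcritical mechanisms. Every such $\Psi$, together with any subordinator exponent $F$, defines a conservative CBI-process. The quotient
\begin{equation}\label{eq:ladder}
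\frac{\Psi(u)}{u}=\lambda+\alpha u+\int_0^\infty(1-\ee^{-uy})\,\ol\mu(y)\,\dd y
\end{equation}
is positive and non-decreasing on $(0,\infty)$. We put $\cM_1=\{\Psi\in\cM:\Psi(1)=1\}$.

Let $\cG$ be the set of non-zero, locally finite measures on $\Rplus$ that are the sum of a multiple of $\delta_0$ and a measure with a convex, non-increasing density. For $y\in[0,\infty]$ define $g_y\in\cG$ by
\[
g_0=\delta_0,\qquad g_y(\dd x)=\frac{(y-x)^+}{N(y)}\,\dd x\quad(0<y<\infty),\qquad g_\infty(\dd x)=\dd x.
\]
The following elementary facts are proved in the appendix.

\begin{lem}\label{lem:mech}
\begin{enumerate}[(i)]
\item Every sequence in $\cM_1$ has a subsequence that converges pointwise to an element of $\cM_1$.
\item The relations $g=\int g_y\,\pi(\dd y)$ and $\wh g(u)=\Psi(u)/u^2$ define bijections between non-zero finite measures $\pi$ on $[0,\infty]$, measures $g\in\cG$, and functions $\Psi\in\cM$.
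\item A function $F$ is a Bernstein function if and only if $F(u)/u^2$ is the Laplace transform of a non-negative concave function $G$ on $(0,\infty)$. In the notation of \eqref{eq:BF}, $G(x)=b+qx+\int(x\wedge\xi)\,m(\dd\xi)$.
\end{enumerate}
\end{lem}

\subsection{Limit Distributions of CBI-Processes}
A law $L$ on $\Rplus$ is the \emph{limit distribution} of $X$ if $X_t$ converges in law to $L$ from every starting point. The class of all such laws is $\CLIM$. The next result is taken in the form of \citet[Thm.~2.6]{KM}.

\begin{thm}[\citet{Pinsky,Li11}]\label{thm:pinsky}
A CBI-process has a limit distribution $L$ if and only if $\Psi\in\cM$ and $\int_0^1F(u)/\Psi(u)\,\dd u<\infty$. In this case $L$ is infinitely divisible and invariant, $l'=F/\Psi$, and $\psi(t,u)\to0$ as $t\to\infty$.
\end{thm}

\begin{cor}\label{cor:crit}
A law $L$ on $\Rplus$ is in $\CLIM$ if and only if $\Psi l'$ is a Bernstein function for some $\Psi\in\cM$, or equivalently for some $\Psi\in\cM_1$. Such a Bernstein function vanishes at $0+$.
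\end{cor}

The proof is again in the appendix. If $L$ is infinitely divisible, with drift $\gamma$ and L\'evy measure $\nu$, we call
\[
\kappa(\dd x)=\gamma\,\delta_0(\dd x)+x\,\nu(\dd x)
\]
its \emph{canonical measure}. Thus $l'=\wh\kappa$. If $x\nu(\dd x)=k(x)\,\dd x$, then $k$ is the \emph{$k$-function} of $L$.

For $\Psi\in\cM$, let $V$ be the L\'evy process without positive jumps that has $\log\EE[\ee^{uV_1}]=\Psi(u)$. Its \emph{scale function} $W$ vanishes on $(-\infty,0)$, is continuous and non-decreasing on $\Rplus$, and satisfies $\wh W=1/\Psi$. On $(0,\infty)$ it is positive and log-concave. If $V_0=x\in(0,y)$, then $V$ leaves $[0,y]$ through the upper end with probability $W(x)/W(y)$. See \citet[Ch.~VII]{Bertoin} and \citet[Sec.~3]{KM}.

\begin{thm}[{\citet[Thm.~3.1]{KM}}]\label{thm:KM}
The limit distribution of a CBI-process has drift $\gamma=bW(0)$ and $k$-function
\begin{equation}\label{eq:KM}
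k(x)=bW'_+(x)+\int_{(0,\infty)}[W(x)-W(x-\xi)]\,m(\dd\xi).
\end{equation}
\end{thm}

\subsection{Results on Self-Decomposable Distributions}\label{sec:SD}
For $\Psi(u)=\lambda u$ the process is of Ornstein-Uhlenbeck type. The limit distributions of these processes form the class $\SD$ of self-decomposable laws on $\Rplus$ \citep{JV,SY}. This class has three classical descriptions \citep[Sec.~15]{Sato}. First, $Y\stackrel{d}{=}cY+Y_c$ for all $c\in(0,1)$, with $Y_c$ independent of $Y$. Second, the law is a limit of normalized partial sums of independent, asymptotically negligible random variables (L\'evy's class $L$). Third, the law is infinitely divisible with a non-increasing $k$-function.

\section{Characterization of the Limit Distributions}\label{sec:main}

We begin with the three notions that replace the descriptions of Section~\ref{sec:SD}.

\begin{defn}
Let $c\in(0,1)$. The law $L$ of $Y\ge0$ is \emph{decomposable at level $c$} if $Y\stackrel{d}{=}S_Y+Y_c$, where $S$ is a subordinator whose Laplace exponent $v$ satisfies $v(1)=c$, where $Y_c\ge0$, and where $Y,S,Y_c$ are independent. Equivalently,
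\begin{equation}\label{eq:dec}
l=l\circ v+j
\end{equation}
for the Laplace exponent $j$ of some probability law on $\Rplus$. We call $L$ \emph{branching-decomposable} if it is decomposable at every level $c\in(0,1)$.
\end{defn}

A Galton-Watson process with immigration in varying environment is given by
\[
Z_0=0,\qquad Z_n=\sum_{i=1}^{Z_{n-1}}\zeta_{n,i}+I_n.
\]
The variables $\zeta_{n,i}$ and $I_n$ are independent with values in $\{0,1,2,\dots\}$, and the law of $\zeta_{n,i}$ does not depend on $i$. For $p\le n$, let $Z_{p,n}$ be distributed as the number of descendants in generation $n$ of one individual of generation $p$.

\begin{defn}
A law $L$ is a \emph{Galton-Watson limit} if there are such a process and positive constants $a_n\to0$ for which $a_nZ_n$ converges in law to $L$ and, as $n\to\infty$,
\begin{enumerate}[(G1)]
\item $a_n\sum_{i\le1/a_{n-1}}\zeta_{n,i}\to1$ in probability;
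\item $a_nZ_{p,n}\to0$ in probability for each fixed $p$.
\end{enumerate}
\end{defn}

Thus a single generation hardly changes a macroscopic population, and the contribution of each individual eventually disappears. No moments and no convergence of the rescaled process are required.

By a \emph{test function} we mean a smooth, compactly supported $\rho:\Rplus\to\Rplus$ with $\rho(0)=0$. Its derivatives at $0$ need not vanish.

\begin{defn}
A locally finite measure $\kappa$ on $\Rplus$ has the \emph{tangent property} if, for every test function $\rho$, the function $H(y)=\int\rho(x+y)\,\kappa(\dd x)$, $y\ge0$, satisfies at least one of
\begin{equation}\label{eq:tangent}
H'(0)\ge0,\qquad H''(0)\le0,\qquad H(y)\le H(0)+yH'(0)\ \text{ for some }y>0.
\end{equation}
\end{defn}

We can now state the main result.

\begin{thm}\label{thm:main}
For a probability law $L$ on $\Rplus$ the following are equivalent:
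\begin{enumerate}[(a)]
\item $L$ is the limit distribution of a CBI-process;
\item $L$ is branching-decomposable;
\item $L$ is decomposable at a sequence of levels $c_n\uparrow1$;
\item $L$ is a Galton-Watson limit;
\item $L$ is infinitely divisible, and for some $g\in\cG$ the convolution $\kappa*g$ is absolutely continuous on $\Rplus$ with a concave density;
\item $L$ is infinitely divisible, and $\kappa$ has the tangent property.
\end{enumerate}
If these hold, the CBI-processes with limit distribution $L$ correspond one-to-one to the measures $g$ in \textup{(e)}, through
\begin{equation}\label{eq:inverse}
R(u)=-u^2\,\wh g(u),\qquad(\kappa*g)(\dd x)=\Big(b+\int_{(0,\infty)}(x\wedge\xi)\,m(\dd\xi)\Big)\dd x.
\end{equation}
\end{thm}

\begin{rem}
Ornstein-Uhlenbeck-type processes correspond to $S_t=ct$ in (b), and to multiples of Lebesgue measure in (e). In (d), the choice $\zeta_{n,i}=1$ gives normalized partial sums with $a_n/a_{n-1}\to1$. In (f), the first alternative in \eqref{eq:tangent} holds for all $\rho$ exactly when $L$ has a non-increasing $k$-function. Finally, $(W*g)(x)=x$, so convolving the second identity in \eqref{eq:inverse} with $W$ and differentiating twice returns the triplet of Theorem~\ref{thm:KM}.
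\end{rem}

Before turning to the proof, we state what remains of the monotonicity of $k$.

\begin{thm}\label{thm:mono}
Let $L$ be the limit distribution of a CBI-process. Then $k(x)/W(x)$, $W(x)/x$, and hence the L\'evy density $k(x)/x$, are non-increasing on $(0,\infty)$. For any $0<x<y$, the constant $y/x$ in the inequality $k(y)\le(y/x)\,k(x)$ is the best one valid on all of $\CLIM$.
\end{thm}

Three ideas in the proof of Theorem~\ref{thm:main} have classical models. Extracting a semigroup from decompositions close to the identity follows the treatment of linear maps by \citet{Urbanik}. The choice of blocks of generations imitates the usual argument for class $L$. Poisson mixtures are used to pass between discrete and continuous branching as in \citet{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The law $\delta_0$ satisfies (a), with $F=0$, and (b), with $S_t=ct$ and $Y_c=0$. In the proofs of (c)$\Rightarrow$(a) and (d)$\Rightarrow$(b) we may therefore assume $L\ne\delta_0$, so that $l$ is strictly increasing.

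\smallskip
\emph{(a)$\Rightarrow$(b)$\Rightarrow$(c).} Invariance of $L$ means that
\begin{equation}\label{eq:inv}
l(u)=l(\psi(t,u))+\phi(t,u),\qquad t,u\ge0.
\end{equation}
This is \eqref{eq:dec} with $v=\psi(t,\cdot)$. The map $t\mapsto\psi(t,1)$ is continuous, starts at $1$ and tends to $0$, so every level is attained. This proves (b), and (c) follows trivially.

\smallskip
\emph{(c)$\Rightarrow$(a).} Write $l=l\circ v_n+j_n$ with $v_n(1)=c_n$, and put $\epsilon_n=1-c_n$. Since $j_n\ge0$, we have $v_n(u)\le u$, and so $v_n'(0+)\le1$. If $\Lambda_n$ is the L\'evy measure of $v_n$, then $\int y\,\Lambda_n(\dd y)\le1$ and
\[
u-v_n(u)=(1-v_n'(0+))\,u+\int N(uy)\,\Lambda_n(\dd y).
\]
Hence $v_n(u)=u-\epsilon_n\Psi_n(u)$ with $\Psi_n\in\cM_1$. By Lemma~\ref{lem:mech}(i) we may assume that $\Psi_n\to\Psi\in\cM_1$ pointwise. For $u>0$ the mean value theorem gives
\[
\frac{j_n(u)}{\epsilon_n}=\frac{l(u)-l(u-\epsilon_n\Psi_n(u))}{\epsilon_n}\longrightarrow\Psi(u)\,l'(u).
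\]
In particular $j_n(u)\to0$. The Bernstein functions
\[
\frac{1-\ee^{-j_n(u)}}{\epsilon_n}=\frac1{\epsilon_n}\,\EE\big[1-\ee^{-uY_{c_n}}\big]
\]
therefore have the same limit. So $\Psi l'$ is a Bernstein function, and Corollary~\ref{cor:crit} gives (a).

\smallskip
\emph{(d)$\Rightarrow$(b).} For $p\le n$ define
\[
w_{p,n}(u)=-a_p^{-1}\log\EE\big[\exp(-ua_nZ_{p,n})\big].
\]
These functions are concave and non-decreasing and vanish at $0$. We have $w_{n,n}(u)=u$, and the branching property gives $w_{p,n}=w_{p,p+1}\circ w_{p+1,n}$ for $p<n$. By the continuity theorem for Laplace transforms, (G1) and (G2) are equivalent to
\begin{equation}\label{eq:G}
w_{n-1,n}(u)\to u\qquad\text{and}\qquad w_{p,n}(u)\to0\quad(p\text{ fixed}),\qquad u>0.
\end{equation}

Fix $c\in(0,1)$. For large $n$, let $p=p(n)$ be the largest index $p<n$ with $w_{p,n}(1)\le c$. By \eqref{eq:G} it exists and tends to infinity. Maximality gives $w_{p+1,n}(1)>c$, whence
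\[
c\ge w_{p,n}(1)\ge w_{p,p+1}(c)\longrightarrow c.
\]
Thus $w_n:=w_{p(n),n}$ satisfies $w_n(1)\to c$, and $w_n(u)\le\max(1,u)$ by concavity. The function $(1-\ee^{-a_pw_n})/a_p$ is a Bernstein function, and it differs from $w_n$ by at most $a_pw_n^2/2$, which tends to $0$. Along a subsequence, $w_n$ therefore converges on $(0,\infty)$ to a Bernstein function $v$ with $v(1)=c$.

Let $l_n$ be the Laplace exponent of $a_nZ_n$. Split generation $n$ into the descendants of generation $p(n)$ and the independent contribution of later immigration. This gives
\[
l_n=l_{p(n)}\circ w_n+j_n,
\]
where $j_n$ is the Laplace exponent of a law on $\Rplus$. As $l_n\to l$ locally uniformly, $j_n$ converges along the subsequence to $j=l-l\circ v$, and $0\le j\le l$. So $j(0+)=0$, and $j$ is the Laplace exponent of a probability law. Moreover $l\circ v\le l$ forces $v(u)\le u$, so $v(0+)=0$. Hence $L$ is decomposable at level $c$.

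\smallskip
\emph{(a)$\Rightarrow$(d).} After multiplying $F$ and $R$ by the same constant we may assume $\Psi(1)=1$. Let $T_n=\sum_{i=1}^n1/i$, $r_n=1+T_n$ and $a_n=1/r_n$. Since $\Psi\ge1$ on $[1,\infty)$, the function $t\mapsto\psi(t,r_n)$ decreases at speed at least $1$ as long as it exceeds $1$. Consequently $\psi(1/n,r_n)\le r_n-1/n=r_{n-1}$. Put
\[
f_n(s)=1-\frac{\psi(1/n,r_n(1-s))}{r_{n-1}},\qquad 0\le s\le1.
\]
Then $f_n(0)\ge0$ and $f_n(1)=1$. The other Taylor coefficients of $f_n$ at $0$ are non-negative because $\psi(1/n,\cdot)$ is a Bernstein function. So $f_n$ is a probability generating function, and we take it as that of $\zeta_{n,i}$. We give $I_n$ the mixed Poisson law with generating function $\exp(-\phi(1/n,r_n(1-s)))$. Induction and \eqref{eq:flow} yield
\[
\EE[s^{Z_{p,n}}]=1-\frac{\psi(T_n-T_p,r_n(1-s))}{r_p},\qquad\EE[s^{Z_n}]=\exp\big(-\phi(T_n,r_n(1-s))\big).
\]
Take $s=\ee^{-ua_n}$, so that $u_n:=r_n(1-s)\to u$ and $u_n\le u$. By \eqref{eq:inv}, the Laplace exponent of $a_nZ_n$ at $u$ is $l(u_n)-l(\psi(T_n,u_n))$, which tends to $l(u)$. Furthermore
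\[
w_{p,n}(u)=-r_p\log\big(1-\psi(T_n-T_p,u_n)/r_p\big).
\]
This tends to $u$ for $p=n-1$ and to $0$ for fixed $p$. So \eqref{eq:G} holds.

\smallskip
\emph{(a)$\Leftrightarrow$(e).} Under either condition $L$ is infinitely divisible. If $g$ and $\Psi$ correspond as in Lemma~\ref{lem:mech}(ii), the Laplace transform of $\kappa*g$ is $\Psi(u)l'(u)/u^2$. By Lemma~\ref{lem:mech}(iii), $\kappa*g$ has a concave density if and only if $F=\Psi l'$ is a Bernstein function. Corollary~\ref{cor:crit} gives the equivalence and shows that $q=0$. With Theorem~\ref{thm:pinsky} it also gives \eqref{eq:inverse}.

\smallskip
\emph{(e)$\Leftrightarrow$(f).} For a test function $\rho$, the function $H$ is smooth on $\Rplus$ with compact support. Set $D_\rho(y)=\int H''\,\dd g_y$, that is,
\[
D_\rho(0)=H''(0),\qquad D_\rho(y)=\frac{H(y)-H(0)-yH'(0)}{N(y)},\qquad D_\rho(\infty)=-H'(0).
\]
Since $N(y)\sim y^2/2$ at $0$ and $N(y)\sim y$ at infinity, $D_\rho$ is continuous on $[0,\infty]$. The tangent property says precisely that no $D_\rho$ is strictly positive on all of $[0,\infty]$. For $g=\int g_y\,\pi(\dd y)$, Fubini's theorem gives
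\begin{equation}\label{eq:duality}
\int\rho''\,\dd(\kappa*g)=\int H''\,\dd g=\int D_\rho\,\dd\pi.
\end{equation}

Assume (e). By \eqref{eq:inverse} and integration by parts, the left side of \eqref{eq:duality} equals $-b\rho'(0)-\int\rho\,\dd m$. This is at most $0$, because $\rho\ge0$ and $\rho(0)=0$. As $\pi\neq0$, the function $D_\rho$ is not strictly positive, and (f) holds.

Assume (f). The functions $D_\rho$ form a convex cone in $C[0,\infty]$, disjoint from the open convex cone of strictly positive functions. By the Hahn-Banach and Riesz theorems there is a non-zero finite signed measure $\pi$ on $[0,\infty]$ that is non-positive on the first cone and non-negative on the second. The latter property makes $\pi$ a positive measure. For the corresponding $g\in\cG$, \eqref{eq:duality} shows that
\begin{equation}\label{eq:weak}
\int\rho''\,\dd(\kappa*g)\le0\qquad\text{for all test functions }\rho.
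\end{equation}
In particular the second distributional derivative of $\kappa*g$ on $(0,\infty)$ is non-positive, so $\kappa*g$ has a concave density there.

It remains to exclude an atom at $0$. Take a test function $\eta$ equal to $x^2/2$ near $0$, and let $\rho(x)=\epsilon^2\eta(x/\epsilon)$. As $\epsilon\downarrow0$, the functions $\rho''(x)=\eta''(x/\epsilon)$ are uniformly bounded, have shrinking supports, and converge pointwise to the indicator of $\{0\}$. Hence \eqref{eq:weak} gives $(\kappa*g)(\{0\})=0$, and (e) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Dividing \eqref{eq:KM} by $W(x)$ gives
\[
\frac{k(x)}{W(x)}=b\,\frac{W'_+(x)}{W(x)}+\int_{(0,\infty)}\Big(1-\frac{W(x-\xi)}{W(x)}\Big)m(\dd\xi).
\]
By log-concavity, $W_+'/W$ is non-increasing and $x\mapsto W(x-\xi)/W(x)$ is non-decreasing on $[\xi,\infty)$. The latter ratio is zero for $x<\xi$. So $k/W$ is non-increasing.

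For $W(x)/x$ we use a standard optional stopping argument. The process $V$ has mean drift $\lambda\ge0$ and is thus a submartingale. Start it at $x\in(0,y)$, and let $\tau<\infty$ be its exit time from $[0,y]$. Since $V$ has no positive jumps, $V_{t\wedge\tau}\le y$, and $V_\tau$ either equals $y$ or is non-positive. By bounded convergence,
\[
x\le\EE[V_{t\wedge\tau}]\le\EE[V_{t\wedge\tau}^+]\longrightarrow y\,\frac{W(x)}{W(y)}\qquad(t\to\infty).
\]
Hence $W(y)/y\le W(x)/x$.

Finally, $\Psi(u)=u(u+\epsilon)$ and $F(u)=u/(u+\epsilon)$ give $l'(u)=(u+\epsilon)^{-2}$, that is, $\gamma=0$ and $k(x)=x\ee^{-\epsilon x}$. Letting $\epsilon\downarrow0$ shows that the constant $y/x$ cannot be lowered.
\end{proof}

\begin{rem}
In (c), the levels have to approach $1$. Given $c_0<1$, choose $\epsilon\in(0,1)$ with $\sqrt{c_0}\,(1+\epsilon)\le1-\epsilon$, and let $k(x)=x^{-1/2}(1+\epsilon\sin(2\epsilon^{-1}\log x))$ and $\gamma=0$. Then $k(x/c)\le k(x)$ for all $c\le c_0$, so the law is decomposable at all these levels with $S_t=ct$. But $k(x)/x$ has positive derivative at $x=1$, so the law is not in $\CLIM$.
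\end{rem}

\section{Further Properties of the Class of Limit Distributions}\label{sec:further}

Let $\mathrm U_+$ be the class of infinitely divisible laws on $\Rplus$ whose L\'evy measure has a non-increasing density. These are the $s$-self-decomposable laws on $\Rplus$; see \citet{Jurek}. Both $\SD$ and $\mathrm U_+$ are closed under weak limits and under convolution. Only the first property carries over to $\CLIM$.

\begin{prop}\label{prop:closure}
The class $\CLIM$ is closed under weak limits and positive convolution powers, but not under convolution or under translation to the right. Moreover,
\[
\SD\subsetneq\CLIM\subsetneq\mathrm U_+.
\]
\end{prop}

\begin{proof}
Let $L_n\in\CLIM$ converge weakly to a law $L$, and choose $\Psi_n\in\cM_1$ such that $\Psi_nl_n'$ is a Bernstein function. The $l_n$ are concave and converge to $l$, so $l_n'\to l'$ on $(0,\infty)$. Along a subsequence $\Psi_n\to\Psi\in\cM_1$. Then $\Psi l'$ is a Bernstein function and $L\in\CLIM$. Convolution powers are obtained by multiplying $F$ by a constant.

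Let $L_1$ be the law with $\gamma=0$ and $k(x)=x\ee^{-x}$. It is in $\CLIM$ by the proof of Theorem~\ref{thm:mono}, and it is not in $\SD$. Also $\delta_1\in\SD\subset\CLIM$. Suppose that $L_1*\delta_1\in\CLIM$. Its drift is $1=bW(0)$, so $W(0)>0$. The non-increasing function $k/W$ then tends to $0$ at $0$ and must vanish identically, which is false. So $L_1*\delta_1\in\mathrm U_+\setminus\CLIM$. The inclusion $\CLIM\subset\mathrm U_+$ is Theorem~\ref{thm:mono}.
\end{proof}

Gamma laws with mean $1$ and small variance approach $\delta_1$. By weak closedness, their convolutions with $L_1$ eventually lie outside $\CLIM$ as well, so the failure is not caused by degenerate laws.

The proposition shows that the canonical measures of $\CLIM$ form a cone that is not convex. They cannot be described by any system of linear inequalities. This leaves room for a non-linear condition involving a fixed number of points, in the way that monotonicity involves two and convexity three. The next result rules this out, even if the condition may use derivatives of $k$ and its behavior at $0$ and $\infty$.

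\begin{thm}\label{thm:npoint}
For every $n\ge1$ there is an infinitely divisible law $L\notin\CLIM$, with drift $1$ and continuously differentiable $k$-function $k$, that has the following property. For any $x_1,\dots,x_n>0$ there is a law in $\CLIM$ with drift $1$ whose $k$-function agrees with $k$ outside a compact subset of $(0,\infty)\setminus\{x_1,\dots,x_n\}$.
\end{thm}

\begin{proof}
We construct a family of laws on which membership in $\CLIM$ reduces to the monotonicity of a non-local transform of $k$.

Let $\cB$ be the Banach space of $f\in C^1(\Rplus)$ with
\[
\|f\|=\sup_x(1+x)^2|f(x)|+\sup_x(1+x)^3|f'(x)|<\infty.
\]
Splitting the convolution integral at $x/2$ gives
\[
(f*\tilde f)'(x)=f(\tfrac x2)\tilde f(\tfrac x2)+\int_0^{x/2}\big[f'(x-y)\tilde f(y)+\tilde f'(x-y)f(y)\big]\dd y.
\]
The same splitting bounds $f*\tilde f$ itself, and we obtain $\|f*\tilde f\|\le32\|f\|\|\tilde f\|$.

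Fix $h_1\in\cB$ with $h_1=1$ on $[0,1]$, $h_1'<0$ on $(1,\infty)\setminus\{3\}$, $h_1'(3)=0$, and $h_1(x)=x^{-2}$ for $x\ge4$. Put $h=ah_1$, with $a>0$ so small that $32\|h\|<1$. Then $k_0=\sum_{i\ge1}h^{*i}$ belongs to $\cB$, we have $k_0\ge h>0$, and $\delta_0+k_0$ is the convolution inverse of $\delta_0-h$.

Let $f\in\cB$ be supported in $(2,3)$ and have small norm. Then $k_0+f\ge0$, so $\delta_0+k_0+f$ is the canonical measure of an infinitely divisible law $L_f$. Its convolution inverse is $\delta_0-h_f$, where
\[
h_f=h+\sum_{i\ge1}(-1)^{i-1}f^{*i}*(\delta_0-h)^{*(i+1)}.
\]
The series converges in $\cB$ and depends continuously on $f$. Moreover $h_f=h$ on $[0,2]$, and
\begin{equation}\label{eq:linear}
h_f=h+f*(\delta_0-h)^{*2}+O(\|f\|^2)\qquad\text{in }\cB.
\end{equation}
The Laplace exponent of $L_f$ satisfies $1/l'=1-\wh h_f$.

We claim that
\begin{equation}\label{eq:claim}
L_f\in\CLIM\quad\Longleftrightarrow\quad h_f\text{ is non-increasing}.
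\end{equation}
Suppose that $h_f$ is non-increasing. Since it tends to $0$, it is the tail $\ol\mu$ of a measure $\mu$, and $\int h_f\le1$ because $l'>0$. By \eqref{eq:ladder}, $\Psi(u)=u(1-\wh h_f(u))$ is in $\cM$. As $\Psi(u)l'(u)=u$, we get $L_f\in\CLIM$.

Conversely, suppose that $\Psi l'=F$ for some CBI-process. As $u\to\infty$ we have $l'(u)\to1$ and $F(u)/u\to b$, so $\Psi(u)/u\to b$. Hence $b>0$, and we may normalize $b=1$. Then \eqref{eq:ladder} gives $\Psi(u)/u=1-\wh{\ol\mu}(u)$, while $F(u)/u=1+\wh{\ol m}(u)$. The identity $\Psi=F/l'$ becomes
\[
\ol\mu+\ol m=h_f+\ol m*h_f\qquad\text{almost everywhere}.
\]
The left side is non-increasing. On $(0,1)$ the right side equals $a+a\int_0^x\ol m(y)\,\dd y$, which is strictly increasing near $0$ unless $m=0$. So $m=0$, and $h_f=\ol\mu$ is non-increasing. This proves \eqref{eq:claim}.

Now choose smooth probability densities $f_0,\dots,f_n$ with pairwise disjoint compact supports in $(2,3)$. There is an open interval $J$, with $3\in J\subset(2,4)$, such that $x-y\in(0,1)$ whenever $x\in J$ and $y$ lies in one of these supports. On $(0,1)$ we have $h=a$ and $(h*h)(z)=a^2z$. Hence, for $x\in J$,
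\[
\big(f_i*(\delta_0-h)^{*2}\big)(x)=-2a+a^2\int(x-y)f_i(y)\,\dd y,
\]
and the derivative of this function on $J$ is $a^2$.

On $J$ we have $h'\le0$, so \eqref{eq:linear} gives $h_{-sf_i}'\le-sa^2/2$ there for small $s>0$. On $[2,\infty)\setminus J$ the function $(1+x)^3h'(x)$ is negative and bounded away from $0$, and this persists under perturbations that are small in $\cB$. We can therefore fix a small $s>0$ such that
\[
\sup_{x\ge2}\,(1+x)^3h_{-sf_i}'(x)<0,\qquad i=0,\dots,n.
\]
By continuity, the same holds for $h_{tf_0-sf_i}$ if $t>0$ is small enough. These functions equal $h$ on $[0,2]$, so they are non-increasing, and $L_{tf_0-sf_i}\in\CLIM$ for every $i$. On the other hand,
\[
h_{tf_0}'(3)=ta^2+O(t^2)>0
\]
for small $t>0$, so $L=L_{tf_0}$ is not in $\CLIM$.

Given $x_1,\dots,x_n$, one of the $n+1$ supports, say that of $f_i$, contains none of these points. The law $L_{tf_0-sf_i}$ then has the required property.
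\end{proof}

An explicit criterion does exist if the jump measures are required to have completely monotone densities. We allow zero measures here.

\begin{prop}\label{prop:slit}
A law $L\neq\delta_0$ on $\Rplus$ is the limit distribution of a CBI-process for which $m$ and $\mu$ have completely monotone densities if and only if $\theta(u)=ul'(u)$ extends to a holomorphic map of $\CC\setminus(-\infty,0]$ into itself.
\end{prop}

\begin{proof}
A Bernstein function is called complete if its L\'evy measure has a completely monotone density. By \eqref{eq:ladder}, the quotients $\Psi(u)/u$ with $\Psi\in\cM$ and $\mu$ as in the statement are exactly the non-zero complete Bernstein functions. By Corollary~\ref{cor:crit}, $L$ is thus a limit of the stated kind if and only if $\theta$ is a quotient of two non-zero complete Bernstein functions.

By \citet[Thm.~6.10]{SSV}, the logarithms of the non-zero complete Bernstein functions are exactly the functions
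\begin{equation}\label{eq:exp}
u\mapsto\beta+\int_0^\infty\Big(\frac t{1+t^2}-\frac1{u+t}\Big)\eta(t)\,\dd t
\end{equation}
with $\beta$ real and $\eta$ measurable with values in $[0,1]$. Splitting into positive and negative parts, we see that $\theta$ is such a quotient if and only if $\log\theta$ has the form \eqref{eq:exp} with $|\eta|\le1$.

If $\log\theta$ has this form, it extends holomorphically to $\CC\setminus(-\infty,0]$, and
\[
|\operatorname{Im}\log\theta(u)|\le\int_0^\infty\frac{|\operatorname{Im}u|}{|u+t|^2}\,\dd t=|\arg u|<\pi.
\]
So $\theta$ omits $(-\infty,0]$. Conversely, suppose that $\theta$ extends and omits $(-\infty,0]$. The principal value $\arg\theta$ is then harmonic and bounded by $\pi$ in the upper half-plane, and it has boundary value $0$ on $(0,\infty)$. It is therefore the Poisson integral of a function $x\mapsto\pi\eta(-x)$ on $(-\infty,0)$ with $|\eta|\le1$. This Poisson integral is the imaginary part of \eqref{eq:exp}, so $\log\theta$ equals \eqref{eq:exp} for a suitable real $\beta$.
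\end{proof}

For a generalized gamma convolution other than $\delta_0$, the function $\theta(u)=\gamma u+\int u(u+t)^{-1}\tau(\dd t)$, with $\tau$ the Thorin measure, preserves the upper and lower half-planes. The proposition thus includes the fact, due to \citet{Handa}, that these laws are in $\CLIM$. It also covers laws that are not self-decomposable.

\begin{example}[Compound Poisson laws with gamma jumps]
Let $\gamma=0$ and $k(x)=x^\sigma\ee^{-x}$ with $\sigma>0$. None of these laws is self-decomposable. Here $\theta(u)=\Gamma(1+\sigma)\,u(1+u)^{-1-\sigma}$. In the upper half-plane $0<\arg(1+u)<\arg u<\pi$, so the continuous branch of $\arg\theta$ lies in $(-\sigma\pi,\pi)$. For $\sigma\le1$ the law is in $\CLIM$ by Proposition~\ref{prop:slit}. For $\sigma>1$ it is not, by Theorem~\ref{thm:mono}.
\end{example}

\appendix
\section{Additional Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:mech}]
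(i) Put $e_0(u)=u^2$, $e_\infty(u)=u$, and $e_y(u)=N(uy)/N(y)$ for $0<y<\infty$. For each $u$ the map $y\mapsto e_y(u)$ is continuous on $[0,\infty]$. The ratio of $N(y)$ and $y\wedge y^2$ is bounded away from $0$ and $\infty$. Hence \eqref{eq:Psi} is equivalent to $\Psi=\int e_y\,\pi(\dd y)$ with the non-zero finite measure
\[
\pi(\dd y)=\alpha\,\delta_0(\dd y)+N(y)\,\mu(\dd y)+\lambda\,\delta_\infty(\dd y),
\]
whose total mass is $\Psi(1)$. The claim follows from the weak compactness of the set of probability measures on $[0,\infty]$.

(ii) The non-negative, convex, non-increasing functions on $(0,\infty)$ are exactly the finite functions $x\mapsto\lambda+\int(y-x)^+\mu(\dd y)$. Here $\lambda$ is the limit at infinity and $\mu$ is the second derivative. Such a function is integrable on $(0,1)$ if and only if $\int(y\wedge y^2)\,\mu(\dd y)<\infty$. So $\pi\mapsto\int g_y\,\pi(\dd y)$ is a bijection onto $\cG$. Direct integration gives $\wh g_y(u)=e_y(u)/u^2$, and the claim follows from the uniqueness of Laplace transforms.

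(iii) A non-negative concave function $G$ on $(0,\infty)$ is non-decreasing. It thus has the stated form with $b=G(0+)$, $q=G'_+(\infty)$ and $m=-G''$, and the finiteness of $G(1)$ is the integrability condition on $m$. Conversely, every function of that form is non-negative and concave. The Laplace transforms of $1$, $x$ and $x\wedge\xi$ are $u/u^2$, $1/u^2$ and $(1-\ee^{-u\xi})/u^2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
Necessity is contained in Theorem~\ref{thm:pinsky}, and $\Psi$ may be divided by $\Psi(1)$. Conversely, let $F=\Psi l'$ be a Bernstein function. By \eqref{eq:ladder}, $\Psi(u)\le\Psi(1)u$ on $(0,1]$, so $l'(u)\ge F(0+)/(\Psi(1)u)$ there. Since $\int_0^1l'(u)\,\dd u=l(1)<\infty$, we get $F(0+)=0$. Thus $F$ is an immigration mechanism and $F/\Psi$ is integrable on $(0,1)$. By Theorem~\ref{thm:pinsky}, the CBI-process with mechanisms $F$ and $-\Psi$ has limit distribution $L$.
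\end{proof}

\end{document}
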